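\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\ar}{\mathrm{ar}}

\begin{document}
\title{\bf\Large The error term in the Erd\H{o}s--Simonovits--S\'os anti-Ramsey theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\ar(n,F)$ be the anti-Ramsey number of an $r$-graph $F$, and let $F_-$ be the family of its edge-deleted subgraphs. Erd\H{o}s--Simonovits--S\'os proved in 1975 that $\ar(n,F)-\ex(n,F_-)=o(n^r)$. We show that the exponent $r$ cannot be lowered in any uniformity. In fact, for every $r\ge2$ and every rational $\delta\in(0,1)$, there is a single $r$-graph $F$ for which the difference is $\Theta(n^{r-\delta})$. On the other hand, every fixed $F$ admits some power saving. This settles both parts of a problem of Liu--Song. The main step is to construct a finite family $\mathcal M$ of graphs for which $\ex(n,\mathcal M_-)=\Theta(n^{2-\delta})$ and $\ar(n,\mathcal M)$ is larger by a constant factor.
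\end{abstract}

\section{Introduction}\label{SEC:intro}

Let $r\ge2$. An \textbf{$r$-graph} is an $r$-uniform hypergraph, and a graph is a $2$-graph. We write $V(\mathcal H)$, $v(\mathcal H)$ and $|\mathcal H|$ for the vertex set, the number of vertices and the number of edges of $\mathcal H$. The \textbf{blowup} $\mathcal H[t]$ has $t$ copies of each vertex of $\mathcal H$, and $r$ copies form an edge exactly when their originals do. The copies of one vertex form a \textbf{blob}. For an edge $e$ of $F$, we obtain $F-e$ by deleting $e$ and keeping all vertices. We put $F_-:=\{F-e\colon e\in F\}$, and $\mathcal F_-:=\bigcup_{F\in\mathcal F}F_-$ for a family $\mathcal F$.

The \textbf{Tur\'an number} $\ex(n,\mathcal F)$ is the largest size of an $n$-vertex $r$-graph containing no member of $\mathcal F$. An edge-colored $r$-graph is \textbf{rainbow} if its edges have distinct colors. The \textbf{anti-Ramsey number} $\ar(n,\mathcal F)$ is the least $m$ such that every edge-coloring of $K_n^r$ with at least $m$ colors contains a rainbow member of $\mathcal F$.

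The basic theorem relating these functions is due to Erd\H{o}s--Simonovits--S\'os~\cite{ESS75}. If $F$ has at least two edges and $n$ is large, then
\begin{align}\label{equ:ESS}
\ex(n,F_-)+2\le \ar(n,F)\le \ex(n,F_-)+o(n^r).
\end{align}
We call $\ar(n,F)-\ex(n,F_-)$ the \textbf{gap} of $F$.

Many later results show that the gap is far smaller than~\eqref{equ:ESS} allows. It equals $2$ for complete graphs on at least four vertices~\cite{ESS75,MN02}, and it is bounded for doubly edge-critical graphs by a theorem of Jiang--Pikhurko~\cite{JP09}. It is $O(n)$ for subdivided graphs (Jiang~\cite{J02}), for $K_{2,t}$ (Axenovich--Jiang~\cite{AJ04}), and for the classes treated by Yuan--Zhang~\cite{YZ}. Further results on graphs are collected in~\cite{FMO10}.

For hypergraphs, recall that the \textbf{expansion} $H_G^r$ of a $k$-graph $G$ enlarges each edge by its own set of $r-k$ new vertices. Liu--Song~\cite{LS} proved that the gap of $H_G^r$ is $O(n^k)$ whenever $r>k\ge2$. They, and independently Li--Tang--Yan~\cite{LTY}, also obtained exact results for expansions of certain graphs. In all these results the gap is $O(n^{r-1})$. Liu--Song asked whether~\eqref{equ:ESS} is nevertheless close to the truth.

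\begin{problem}[{\cite[Problem~4.2]{LS}}]\label{PROB:LS}
Fix $r\ge2$.
\begin{enumerate}[label=(\alph*)]
\item Given $\delta>0$, is there an $r$-graph whose gap is $\Omega(n^{r-\delta})$?
\item Can one $r$-graph have this property for all $\delta>0$?
\end{enumerate}
\end{problem}

In this paper we solve Problem~\ref{PROB:LS} for every $r\ge2$.

\subsection{A single forbidden hypergraph}

Our main theorem answers Problem~\ref{PROB:LS}~(a) affirmatively. It also shows that every rational number between $r-1$ and $r$ is the exact exponent of some gap.

\begin{theorem}\label{THM:main}
For every integer $r\ge2$ and every rational $\delta\in(0,1)$, there exists an $r$-graph $F$ such that
\begin{align*}
\ar(n,F)-\ex(n,F_-)=\Theta(n^{r-\delta}).
\end{align*}
\end{theorem}

The answer to Problem~\ref{PROB:LS}~(b) is negative.

\begin{theorem}\label{THM:saving}
For every $r$-graph $F$ with at least two edges, there exists $\delta_F>0$ such that
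\begin{align*}
\ar(n,F)\le\ex(n,F_-)+O(n^{r-\delta_F}).
\end{align*}
\end{theorem}

\noindent\textbf{Remarks.}
\begin{itemize}
\item The $r$-graph in Theorem~\ref{THM:main} is obtained from the expansion of a graph by identifying some of the added $(r-2)$-sets. Thus, for $r\ge3$, the bound $O(n^2)$ of Liu--Song does not survive such identifications.
\item Theorem~\ref{THM:saving} is much the easier of the two results. It combines an observation from~\cite{ESS75} with the standard sampling and blowup arguments for Tur\'an densities (see e.g.~\cite{K11}).
\end{itemize}

Both theorems are proved in Section~\ref{SEC:single}.

\subsection{Finite families of graphs}

We derive Theorem~\ref{THM:main} from a construction for sparse graphs. It shows that the relation $\ar(n,\mathcal M)\sim\ex(n,\mathcal M_-)$ fails at every rational exponent between $1$ and $2$.

\begin{theorem}\label{THM:family}
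For every rational $\delta\in(0,1)$, there exist a finite family $\mathcal M$ of graphs and a constant $c>0$ such that $\ex(n,\mathcal M_-)=\Theta(n^{2-\delta})$ and, for all sufficiently large $n$,
\begin{align*}
\ar(n,\mathcal M)\ge(1+c)\cdot\ex(n,\mathcal M_-).
\end{align*}
\end{theorem}

The difficulty is that we must compare two functions of the same order without knowing either leading constant. We do so by showing that every extremal graph can be improved. Blowing up a graph with exponent $2-\delta$ on $n/k$ vertices gains a factor $k^\delta$ in the number of edges. We design $\mathcal M$ so that a gain of nearly this size is possible only when most edges join large classes of ``twins'', and these classes can be recognized from subgraphs of bounded order. Between two such classes, an $\mathcal M_-$-free graph must omit two edges of every $K_{h,h}$, where $h$ is a constant. A coloring can give all the omitted pairs between the two classes one new color.

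The starting graphs and the rooted trees in the proof come from the work of Bukh--Conlon~\cite{BC18} on rational Tur\'an exponents. Blowups of such graphs were used by Bukh--Tait~\cite{BT20} to gain a constant factor for theta graphs. Our counting argument is related to dependent random choice~\cite{FS11} and to the counting of paths in~\cite{CJL21}. The passage from a family to a single $r$-graph is guided by the decomposition families of Simonovits~\cite{S74}.

Theorem~\ref{THM:family} is proved in Section~\ref{SEC:family}.

\section{Proof of Theorem~\ref{THM:family}}\label{SEC:family}

Throughout this section, $\delta=a/b$ with integers $0<a<b$, and
\begin{align*}
\theta:=\frac{b-a}{a},\qquad \varepsilon:=\frac1{3ab},\qquad h:=12ab.
\end{align*}
We prove three lemmas and then define the family $\mathcal M$.

A \textbf{$t$-bundle} in a graph consists of $\rho$ distinct \textbf{roots}, for some $2\le\rho\le b-a+1$, and $t$ pairwise disjoint sets of other vertices, called \textbf{branches}. Each branch is required to induce a connected graph, to contain a neighbor of every root, and to have at most $(\rho-1)/\theta$ vertices.

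The first lemma is the construction of Bukh--Conlon, applied to several rooted graphs at once. It uses the following facts, which are Lemmas~2.3 and~2.7 of~\cite{BC18}.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} If $q>\binom m2$ and $d\ge m-1$, then a uniformly random polynomial of degree at most $d$ over $\mathbb F_q$ vanishes at $m$ given distinct points with probability $q^{-m}$.
\item\label{A2} Let $W$ and $D$ be affine varieties defined over $\mathbb F_q$, each by at most $M$ polynomials of degree at most $M$ in at most $M$ variables. If $q$ is large in terms of $M$, then $|W(\mathbb F_q)\setminus D(\mathbb F_q)|$ is either at least $q/2$ or bounded in terms of $M$.
\end{enumerate}

\begin{lemma}\label{LEM:algebraic}
There exist an integer $t$ and a constant $c_0>0$ such that, for all large $n$, some $n$-vertex graph with at least $c_0n^{2-\delta}$ edges has no $t$-bundle.
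\end{lemma}

\begin{proof}
A \textbf{pattern} is a graph with an independent set of at most $b$ roots and between $1$ and $a$ other vertices, in which every set $U$ of non-roots meets at least $|U|/\delta$ edges.

A branch of size $u$ in a bundle has $u\le a$. Together with the roots it spans at least $u-1+\rho\ge u/\delta$ edges, not counting edges between roots. A minimal nonempty subset of the branch with this property forms a pattern with the roots. There are finitely many patterns. Hence it suffices to find a graph in which every pattern has $O(1)$ embeddings with prescribed images of the roots.

Let $\mu:=b^2+1$ and let $q$ be a large prime. Choose independent random polynomials $f_1,\dots,f_a$ over $\mathbb F_q$ in $2b$ variables, of degree at most $\mu(a+b)^2$. Take two copies of $\mathbb F_q^b$, and join $x$ in the first to $y$ in the second if all $f_i(x,y)$ vanish. By~\ref{A1} and Chebyshev's inequality, this graph has at least $q^{2b-a}/2$ edges with probability $1-o(1)$.

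Fix a pattern, the images of its roots, and a side for each non-root. Let $Y$ count the corresponding embeddings. If a union of $\mu$ embeddings has $v$ non-root vertices, then it has at least $v/\delta$ edges, as one sees by adding the embeddings one at a time. So~\ref{A1} gives
\begin{align*}
\mathbb E\,Y^\mu=O\Big(\sum_{v\le a\mu}q^{bv}q^{-av/\delta}\Big)=O(1).
\end{align*}
Apply~\ref{A2}, with $W$ given by the edge equations and $D$ consisting of the non-injective maps. It shows that either $Y=O(1)$ or $Y\ge q/2$, and the second case has probability $O(q^{-\mu})$ by Markov's inequality. There are $O(q^{b^2})$ choices to consider, so with probability $1-o(1)$ the second case never occurs. To obtain every large $n$, use Bertrand's postulate and add isolated vertices.
\end{proof}

Fix this value of $t$. A \textbf{$k$-folding} of a graph is a partition of its vertices into independent sets of size at most $k$, called \textbf{cells}, whose quotient has no $t$-bundle. Here two cells are adjacent in the quotient if some edge joins them. A $k$-folding of a graph restricts to a $k$-folding of every subgraph. A cell \textbf{dominates} a set $S$ if every vertex of $S$ has a neighbor in that cell.

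\begin{lemma}\label{LEM:count}
Let $C_0:=2a^3(t+b)$. For every $k$ there exists $N_0=N_0(k)$ with the following property. Let $B$ be a bipartite graph with sides $P_0,P_1$. Let $p,n_0,n_1$ be positive reals such that, for $i\in\{0,1\}$, we have $|P_i|\le n_i$ and every vertex of $P_i$ has degree at least $pn_{1-i}\ge N_0$. Let $j\in\{1,2\}$ with $j\le\theta+1$, and let $S$ be a subset of one side satisfying
\begin{align}\label{equ:count}
|S|\,p^{b-j}\min\{n_0,n_1\}^{a-1}\ge(C_0k)^a.
\end{align}
Then there is a set $X\subseteq V(B)$ with $|X|\le N_0$ such that, in every $k$-folding of every graph containing $B[X]$, fewer than $j$ cells dominate $S\cap X$.
\end{lemma}

\begin{proof}
Put $\lambda:=ak(t+b)$, $w:=a^2b^2k$ and $N_0:=1+bw+a\lambda w^b$.

Form a tree $T$ from a path $v_1\cdots v_a$ by attaching $\lfloor i\theta\rfloor-\lfloor(i-1)\theta\rfloor$ new vertices to each $v_i$, and one more to $v_1$. Call the new vertices \textbf{feet}. There are $b-a+1$ feet, and $T$ has $b$ edges. For an \textbf{interval} $U=\{v_{x+1},\dots,v_y\}$ with $0\le x<y\le a$, let $\partial U$ be the set of neighbors of $U$ outside $U$. Its size is $\lfloor y\theta\rfloor-\lfloor x\theta\rfloor+2$ if $y<a$, and $a\theta-\lfloor x\theta\rfloor+1$ if $y=a$. In both cases
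\begin{align}\label{equ:boundary}
\theta|U|+1\le|\partial U|\le b-a+1.
\end{align}
The vertex $v_1$ has $\lfloor\theta\rfloor+1\ge j$ feet. Delete $j$ of them to obtain a tree $T'$, and orient $T'$ away from $v_1$.

For each vertex of $P_i$, select exactly $\lceil pn_{1-i}\rceil$ of its neighbors. Let $\Omega$ be the set of homomorphisms $\varphi\colon T'\to B$ that send $v_1$ into $S$ and send every other vertex to a selected neighbor of the image of its parent. Each vertex $v$ of $T'$ is always sent to the same side $P_i$, and we write $n(v):=n_i$. By~\eqref{equ:count},
\begin{align}\label{equ:Omega}
|\Omega|\ge|S|\,p^{b-j}\prod_{v\ne v_1}n(v)\ge(C_0k)^a\prod_{v\text{ a foot of }T'}n(v).
\end{align}

Say that $\varphi\in\Omega$ is \textbf{$U$-rich} if there are $\lambda$ homomorphisms $T'\to B$ that send $v_1$ into $S$, agree with $\varphi$ outside $U$, and map $U$ onto pairwise disjoint sets. This depends only on the values of $\varphi$ on $\partial U\cap V(T')$. Say that $\varphi$ is \textbf{poor} if it is not $U$-rich for any interval $U$.

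\begin{claim}\label{CLAIM:poor}
For every $I\subseteq\{v_1,\dots,v_a\}$, at most $(a^2\lambda)^{|I|}$ poor maps have prescribed values outside $I$.
\end{claim}

\begin{proof}
We use induction on $|I|$, the empty case being trivial. Let $U$ be a maximal interval in $I$, and let $\varphi_0$ be one of the maps being counted. Take a maximal family of homomorphisms that send $v_1$ into $S$, agree with $\varphi_0$ outside $U$, and have disjoint images of $U$. These images cover at most $a\lambda$ vertices. Every map $\varphi$ being counted agrees with $\varphi_0$ on $\partial U\cap V(T')$, so by maximality $\varphi(U)$ contains one of these vertices. There are at most $a^2\lambda$ ways to choose such a vertex and a preimage in $U$. The induction hypothesis applies to each choice.
\end{proof}

Since $C_0k=2a^2\lambda$, Claim~\ref{CLAIM:poor} and~\eqref{equ:Omega} show that at most half of the maps in $\Omega$ are poor. Hence there is an interval $U=\{v_{x+1},\dots,v_y\}$ for which a proportion at least $1/(2a^2)$ of them are $U$-rich.

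Let $\Lambda$ be the set of vertices of $T'$ outside $U$ whose parent lies in $U$. Choose $\varphi\in\Omega$ uniformly at random. Given $\varphi(v_1),\dots,\varphi(v_y)$, the values on $\Lambda$ are independent and uniform on sets of size at least $w$. By averaging, we can fix $\varphi(v_1),\dots,\varphi(v_y)$ and choose $w$-sets $W_v$ for $v\in\Lambda$ so that a proportion at least $1/(2a^2)$ of the tuples in $\prod_{v\in\Lambda}W_v$ make $\varphi$ $U$-rich. Let $X$ consist of the sets $W_v$, the vertex $\varphi(v_x)$ if $x\ge1$, and $\lambda$ disjoint images of $U$ for each of these rich tuples. Then $|X|\le N_0$.

Suppose that a graph containing $B[X]$ has a $k$-folding in which $j$ cells dominate $S\cap X$. If $x=0$, mark these $j$ cells. If $x\ge1$, mark only the cell of $\varphi(v_x)$. The marked cells and the cells of the entries of a tuple form a list of length $|\partial U|\le b$. For a random tuple, this list has a repetition with probability at most $\binom b2k/w<1/(2a^2)$. So some rich tuple gives $|\partial U|$ distinct cells, which we take as roots.

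Each cell meets at most $k$ of the $\lambda$ images of $U$ belonging to this tuple. Since $\lambda>bk+(t-1)ak$, we can greedily choose $t$ images that avoid the roots and have no cell in common. The cells meeting one image form a connected set of size at most $|U|$ in the quotient, and this set contains a neighbor of every root. When $x=0$, this uses the fact that the image of $v_1$ lies in $S\cap X$. By~\eqref{equ:boundary}, the quotient has a $t$-bundle, a contradiction.
\end{proof}

Given $k$ and $N$, two distinct vertices $u,v$ of a graph $G$ are \textbf{tied} if there is a set $X$ of at most $N$ vertices, containing $u$ and $v$, such that every $k$-folding of $G[X]$ puts $u$ and $v$ in the same cell. This holds vacuously if $G[X]$ has no $k$-folding.

The next lemma is the key step. It says that vertices with few ties cannot achieve the gain $k^\delta$ of a blowup.

\begin{lemma}\label{LEM:ties}
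For every sufficiently large $k$ there exists $N$ such that the following holds for all large $n$ and all $n$-vertex graphs $G$.
\begin{enumerate}[label=(\alph*)]
\item If some two vertices are not tied, then $|G|\le2(C_0k)^\delta n^{2-\delta}$.
\item At most $2k^{\delta-\varepsilon}n^{2-\delta}$ edges contain a vertex that is tied to fewer than $h$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof, ``bounded'' means bounded in terms of $a$, $b$ and $k$. We take $N-2$ larger than all the bounds that occur, none of which depends on $N$. If a subgraph on at most $N-2$ vertices has no $k$-folding, then all pairs are tied and there is nothing to prove. So we may assume that
\begin{align}\label{equ:local}
\text{every subgraph of $G$ on at most $N-2$ vertices has a $k$-folding.}
\end{align}

Suppose that (a) fails. Then $G$ has a bipartite subgraph of minimum degree at least $pn$, where $p:=(C_0k/n)^\delta$. Apply Lemma~\ref{LEM:count} with $j=1$, $n_0=n_1=n$, and $S$ the neighborhood of a vertex $v$ in this subgraph. The cell of $v$ always dominates $S\cap X$. Hence $G[X\cup\{v\}]$ has no $k$-folding, contrary to~\eqref{equ:local}.

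Now suppose that (b) fails. Put each vertex that is tied to fewer than $h$ vertices on side $0$ with probability $1/2$, independently, and put all remaining vertices on side $1$. Some outcome has more than $k^{\delta-\varepsilon}n^{2-\delta}$ edges between the sides. Pass to a bipartite subgraph $B$ of minimum degree at least $k^{\delta-\varepsilon}n^{1-\delta}$, with sides $P_0,P_1$. Put $\nu:=v(B)$ and $p:=k^{\delta-\varepsilon}\nu^{-\delta}$. Then $\nu\to\infty$ as $n\to\infty$, the minimum degree of $B$ is at least $p\nu$, and
\begin{align}\label{equ:p}
p^b\nu^a=k^{a-b\varepsilon}.
\end{align}
Call two vertices \textbf{close} if they have at least $p\nu/k$ common neighbors in $B$. Close vertices lie on the same side.

\begin{claim}\label{CLAIM:close}
If $u$ and $v$ are close, then there is a bounded set $X_{uv}$ containing them such that every $k$-folding of $G[X_{uv}]$ puts them in the same cell.
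\end{claim}

\begin{proof}
Let $S$ be their common neighborhood in $B$. If $\theta\le1$, take $u$, $v$ and $kt$ vertices of $S$. The latter meet at least $t$ cells. If $u$ and $v$ were in different cells, the quotient would contain $K_{2,t}$, which is a $t$-bundle.

If $\theta>1$, then $|S|p^{b-2}\nu^{a-1}\ge k^{a-b\varepsilon}/(kp)\to\infty$. So Lemma~\ref{LEM:count} applies with $j=2$ and $n_0=n_1=\nu$, and we take $X_{uv}:=X\cup\{u,v\}$.
\end{proof}

A \textbf{cluster} is a component of the graph of close pairs on $V(B)$. No cluster has more than $k$ vertices. Otherwise, the union of the sets $X_{uv}$ along a tree on $k+1$ of its vertices would violate~\eqref{equ:local}. The same union along a spanning tree shows that any two vertices of a cluster are tied. Thus the clusters in $P_0$ have at most $h$ vertices.

Put $z:=\lceil2C_0^ak^{b\varepsilon}\rceil$. Since $b\varepsilon\le1/3$ and $k$ is large, we have $z\le k$.

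\begin{claim}\label{CLAIM:far}
Let $Z$ consist of $z$ vertices on the same side of $B$, all in different clusters. Then there is a bounded set $X_Z\supseteq Z$ such that no $k$-folding of $G[X_Z]$ puts all of $Z$ in one cell.
\end{claim}

\begin{proof}
Let $S$ be the union of the neighborhoods in $B$ of the vertices of $Z$. Then $|S|\ge zp\nu-\binom z2p\nu/k\ge zp\nu/2$. By~\eqref{equ:p}, we have $|S|p^{b-1}\nu^{a-1}\ge(C_0k)^a$. Apply Lemma~\ref{LEM:count} with $j=1$, and take $X_Z:=X\cup Z$.
\end{proof}

Let $B'$ be the bipartite graph obtained from $B$ by contracting each cluster to a vertex.

\begin{claim}\label{CLAIM:quotient}
For every set $Y$ of at most $N_0(2z)+1$ clusters, $B'[Y]$ has a $2z$-folding.
\end{claim}

\begin{proof}
Take the union of the clusters in $Y$. Add the sets $X_{uv}$ and $X_Z$ for all pairs $uv$ and sets $Z$ in this union to which Claims~\ref{CLAIM:close} and~\ref{CLAIM:far} apply. The resulting set is bounded, so the graph it induces in $G$ has a $k$-folding. Every cluster in $Y$ lies inside a cell, and every cell contains fewer than $z$ clusters of $Y$ from each side. Grouping the clusters by their cells gives a $2z$-folding of $B'[Y]$.
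\end{proof}

We finish by showing that $B'$ is too dense for Claim~\ref{CLAIM:quotient} to hold. Since $|B|\ge p\nu^2/2$, there is a power of two $\kappa\le k$ such that the clusters in $P_1$ with size in $[\kappa,2\kappa)$ meet at least $p\nu^2/(2\log_2(2k))$ edges of $B$. Put
\begin{align*}
n_0:=\nu,\qquad n_1:=\frac\nu\kappa,\qquad p':=\frac{p}{8h\log_2(2k)}.
\end{align*}
There are at most $n_1$ such clusters. Each edge of $B'$ incident to one of them represents at most $2h\kappa$ edges of $B$, so they meet at least $2p'n_0n_1$ edges of $B'$. Keep only these edges, and repeatedly delete any vertex on side $i$ of degree less than $p'n_{1-i}$. A nonempty graph remains.

In this graph, let $S$ be the neighborhood of a vertex $y$ on side $1$. Then
\begin{align*}
|S|(p')^{b-1}n_1^{a-1}\ge(p')^b\nu^ak^{1-a}
=\frac{k^{1-b\varepsilon}}{(8h\log_2(2k))^b}\ge(2C_0z)^a.
\end{align*}
The last inequality holds for large $k$, because $1-b\varepsilon\ge2/3$ and $z^a=O(k^{1/3})$. Apply Lemma~\ref{LEM:count} with $j=1$ and with $2z$ in place of $k$. It gives a set $X$ of at most $N_0(2z)$ clusters such that $B'[X\cup\{y\}]$ has no $2z$-folding. This contradicts Claim~\ref{CLAIM:quotient}.
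\end{proof}

Now fix $k\ge h$ large enough for Lemma~\ref{LEM:ties} and such that $c_0k^{\varepsilon/2}\ge32$. Fix the corresponding $N$, and put $J:=8k^3$.

Adding edges between classes of tied vertices may create new ties. To control this, we iterate the operation. For a graph $G$, write $u\sim_Gv$ if $u=v$ or if $u$ and $v$ are joined by a chain of at most $k$ tied pairs. Let $\Phi(G)$ be the graph on $V(G)$ in which distinct $u,v$ are adjacent whenever $u\sim_Gu'$ and $v\sim_Gv'$ for some edge $u'v'\in G$. Define
\begin{align*}
G_0:=G\qquad\text{and}\qquad G_{i+1}:=\Phi(G_i),
\end{align*}
and abbreviate $\sim_{G_i}$ to $\sim_i$. The graphs $G_i$ and the relations $\sim_i$ increase with $i$. They also increase when $G$ is replaced by a supergraph.

We call $u$ and $v$ \textbf{twins} in $G$ if $u\sim_Jv$. The graph $G$ is \textbf{tame} if every vertex has at most $k$ twins, itself included, and no two twins are adjacent in $G_J$. We need the following properties.
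\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} Subgraphs of tame graphs are tame. A graph without edges has no tied pairs and is tame.
\item\label{T2} If $G$ is tame and $i\le J$, then $\sim_i$ is an equivalence relation whose classes have size at most $k$ and are independent in $G_J$. Indeed, if the tied pairs of $G_i$ had a component with more than $k$ vertices, some vertex would have $k+1$ twins.
\item\label{T3} There is a constant $N_1$ such that any two twins in $G$ are twins in a subgraph on at most $N_1$ vertices, called a \textbf{witness}, and every non-tame graph has a non-tame subgraph on at most $N_1$ vertices. To see this, note that a relation $u\sim_iv$ follows from the edges of $G_i$ on at most $kN$ vertices. An edge of $G_{i+1}$ follows from one edge of $G_i$ and two such relations. Now use induction on $i$.
\item\label{T4} By Lemma~\ref{LEM:ties}~(a), a tame graph on $n$ vertices has $O(n^{2-\delta})$ edges. In particular, there is a constant $s\ge2$ such that all tame graphs are $K_{s,s}$-free.
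\end{enumerate}

Put $N_2:=2h^2N_1$. Let $\mathcal M$ be the family of all graphs $M$ with at least one edge and at most $N_2$ vertices that have one of the following types.
\begin{enumerate}[label=(\Roman*)]
\item For every $e\in M$, the graph $M-e$ is not tame.
\item There are disjoint independent $h$-sets $A,A'$ such that all pairs between $A$ and $A'$ are edges and, for every $e\in M$, each of $A$ and $A'$ consists of pairwise twins in $M-e$.
\end{enumerate}
Every member has at least two edges. If $M$ has type (I), put $M^*:=\emptyset$. Otherwise, fix $A,A'$ as in (II) and let $M^*$ be the complete bipartite graph between them.

The following statement implies Theorem~\ref{THM:family}, and it is the form needed in Section~\ref{SEC:single}.

\begin{proposition}\label{PROP:family}
Let $g(n):=\ex(n,\mathcal M_-)$ and $c:=1/(8k^2)$.
\begin{enumerate}[label=(\alph*)]
\item An $n$-vertex graph with no member of type (I) has $O(n^{2-\delta})$ edges, and $g(n)=\Theta(n^{2-\delta})$.
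\item For large $n$, there are a $K_{s,s}$-free graph $G^+$ on $[n]$ and a coloring $\phi$ of its edges with at least $(1+c)g(n)$ colors that have the following property. If a copy of some $M\in\mathcal M$ in $K_n$ has at most one edge outside $G^+$, then two edges of the corresponding copy of $M^*$ lie in $G^+$ and have the same color.
\end{enumerate}
\end{proposition}

\begin{proof}
A graph with no member of type (I) can be made tame by deleting $O(1)$ edges. Indeed, if it is not tame, delete the edges of a non-tame subgraph on at most $N_1$ vertices. If the remainder were not tame, it would contain a second such subgraph, and the union of the two would have type (I). Together with~\ref{T4}, this proves both upper bounds in (a).

For the lower bound, take the $k$-blowup of a graph on $\lfloor n/k\rfloor$ vertices given by Lemma~\ref{LEM:algebraic}, and add isolated vertices to reach order $n$. Regard each added vertex as its own blob. The blobs form a $k$-folding, so every tied pair lies in a blob. Hence this graph is fixed by $\Phi$ and is tame, and any two twins lie in the same blob.

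There is a $K_{h-1,h-1}$-free graph $R\subseteq K_{k,k}$ with at least $k^{2-2/h}/2$ edges. To obtain it, keep each edge with probability $k^{-2/h}$ and delete an edge from every copy of $K_{h-1,h-1}$; the expected number of copies is at most $k^{2-2/h}/((h-1)!)^2$. Replace the complete bipartite graph between each pair of adjacent blobs by $R$. The resulting graph is tame and has no $K_{h,h}$ minus an edge between two blobs, so it is $\mathcal M_-$-free. As $2/h=\varepsilon/2$, for large $n$ we obtain
\begin{align}\label{equ:g}
g(n)\ge\frac{c_0}4k^{\delta-\varepsilon/2}n^{2-\delta}\ge8k^{\delta-\varepsilon}n^{2-\delta}.
\end{align}

To prove (b), start with an $\mathcal M_-$-free graph on $[n]$ with $g:=g(n)$ edges, and make it tame by deleting $O(1)$ edges. While there are distinct twins without two edge-disjoint witnesses, delete the edges of one of their witnesses. By~\ref{T3}, these two vertices then cease to be twins, so there are at most $kn$ steps. We obtain a tame $\mathcal M_-$-free graph $G$ with $g-O(n)$ edges in which any two distinct twins have two edge-disjoint witnesses.

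\begin{claim}\label{CLAIM:missing}
If $A,A'$ are disjoint $h$-sets, each consisting of pairwise twins in $G$, then at least two pairs between $A$ and $A'$ are not edges of $G$.
\end{claim}

\begin{proof}
Let $M$ be the union of the complete bipartite graph between $A$ and $A'$ and of two edge-disjoint witnesses for each pair inside $A$ or inside $A'$. By~\ref{T2}, both sets are independent in $M$. So $M$ is a member of $\mathcal M$ of type (II). If at most one pair were missing, $G$ would contain $M-e$ for some $e\in M$.
\end{proof}

For $1\le i\le J$, let $D_i$ be the set of vertices whose $\sim_i$-class differs from their $\sim_{i-1}$-class. Every vertex lies in fewer than $k$ of these sets. So we can fix $i$ such that $D_i$ meets at most $2kg/J=g/(4k^2)$ edges of $G$. Let $G^+$ be the graph on $[n]$ formed by the edges of $G_i$ that avoid $D_i$.

The set $D_i$ is a union of $\sim_i$-classes, and the other $\sim_i$-classes are also $\sim_{i-1}$-classes. Since $G_i=\Phi(G_{i-1})$, the graph $G^+$ is a union of complete bipartite graphs between $\sim_i$-classes. We call these bipartite graphs \textbf{blocks}. As $G^+\subseteq G_i$, the relation $\sim_{G^+}$ is contained in $\sim_i$. It follows that $\Phi(G^+)=G^+$, and hence that twins in $G^+$ lie in the same $\sim_i$-class. Thus $G^+$ is tame, and in particular $K_{s,s}$-free.

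Define $\phi$ by giving distinct colors to the edges of $G\cap G^+$ and then, in each block, giving one new color to all edges outside $G$.

Suppose that a copy of $M\in\mathcal M$ satisfies $M-e\subseteq G^+$ for some $e\in M$. Since $G^+$ is tame, $M$ does not have type (I). Each side of $M^*$ consists of twins in $G^+$, so it lies in one $\sim_i$-class. These two classes are joined by an edge of $G^+$, so they span a block. By Claim~\ref{CLAIM:missing}, two edges of $M^*$ receive the new color of that block.

It remains to count colors. A vertex whose $\sim_i$-class has fewer than $h$ elements is tied in $G$ to fewer than $h$ vertices. By Lemma~\ref{LEM:ties}~(b) and~\eqref{equ:g}, such vertices meet at most $g/4$ edges of $G$. Therefore at least $g/2$ edges of $G$ lie in blocks with both sides of size at least $h$. There are at least $g/(2k^2)$ such blocks, and each uses its new color by Claim~\ref{CLAIM:missing}. So the number of colors is at least
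\begin{align*}
g-O(n)-\frac{g}{4k^2}+\frac{g}{2k^2}\ge(1+c)g. &\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:family}]
Extend $\phi$ to $K_n$ by giving one further color to all pairs outside $G^+$. A rainbow subgraph contains at most one such pair. By Proposition~\ref{PROP:family}~(b), there is no rainbow member of $\mathcal M$. Part (a) gives the order of $\ex(n,\mathcal M_-)$.
\end{proof}

\section{Proofs of Theorems~\ref{THM:main} and~\ref{THM:saving}}\label{SEC:single}

Given a partition $V_1\sqcup\dots\sqcup V_\ell=[n]$, a set is \textbf{crossing} if no two of its vertices lie in the same part. If the part sizes differ by at most one, the crossing $r$-sets form the $r$-graph $T_r(n,\ell)$. Its size $t_r(n,\ell)$ is the largest possible number of crossing $r$-sets.

We use the following stability theorem. For $r=2$ it is due to Erd\H{o}s and Simonovits (see~\cite{S68}). For $r\ge3$ it follows from Pikhurko~\cite[Lemmas~3 and~4]{P13}, building on Mubayi~\cite{M06}; see also~\cite[Lemma~3.3]{LS}.

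\begin{theorem}\label{THM:stability}
Fix $\ell\ge r\ge2$ and $f\ge1$. Every $H^r_{K_{\ell+1}}[f]$-free $r$-graph with $n$ vertices and at least $t_r(n,\ell)$ edges differs from a copy of $T_r(n,\ell)$ in $o(n^r)$ edges.
\end{theorem}

We now construct $F$. Fix $r$ and $\delta$, keep the notation of Proposition~\ref{PROP:family}, and write $\mathcal M=\{M_1,\dots,M_m\}$. Put
\begin{align*}
q:=\max\{r,N_2+2\},\quad \ell:=(m+1)q-1,\quad w:=4\ell s+2h,\quad \sigma:=\binom{\ell-1}{r-2}\ell^{2-r}.
\end{align*}
Let $Q$ be the graph consisting of vertices $x_0,x_1,\dots,x_q$ and disjoint cliques $R_1,\dots,R_q$ of order $q-2$, where every vertex of $R_j$ is joined to $x_0$ and $x_j$. The graph $Q$ has a proper $(q-1)$-coloring. In every such coloring, $x_0,\dots,x_q$ have the same color and each $R_j$ uses all the other colors.

Let $C_j$ denote the blob of $x_j$ in $Q[w]$. For $0\le i\le m$, obtain $L_i$ from a copy of $Q[w]$ by adding the following \textbf{extra edges}.
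\begin{itemize}
\item For every $i$, add a perfect matching between $C_{q-1}$ and $C_q$.
\item If $i=0$, add a perfect matching inside the blob of one vertex of $R_1$.
\item If $i\ge1$, add a copy of $M_i$ inside $C_1\cup\dots\cup C_{q-2}$. If $M_i^*\ne\emptyset$, place its two sides in $C_1$ and $C_2$, respectively. Place every other vertex of $M_i$ in a blob of its own.
\end{itemize}
The vertices of these matchings and of the copy of $M_i$ are \textbf{special}. No edge of $Q[w]$ joins two special vertices of $L_i$. We use two vertex colorings.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} The graph $L_i$ has a proper $q$-coloring in which $C_j$ has color $j$ for $1\le j\le q$. Give $C_0$ color $1$, and color the blobs of $R_j$ from $[q]\setminus\{1,j\}$. For $j=1$ there is a spare color, which takes care of the matching when $i=0$.
\item\label{C2} Without its extra edges, $L_i$ has a proper $(q-1)$-coloring that is constant on blobs and gives all $C_j$ the same color.
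\end{enumerate}

Let $L$ be the join of $L_0,\dots,L_m$, that is, their disjoint union together with all edges between different $L_i$. The $r$-graph $F$ is obtained by enlarging each edge of $L$ with $r-2$ new vertices. For each $i$ with $M_i^*\ne\emptyset$, all edges of $M_i^*$ receive the same new set $S_i$. Every other edge receives its own new set. The new sets are pairwise disjoint. For $r=2$ we simply have $F=L$.

\begin{lemma}\label{LEM:forcing}
Let $V_1\sqcup\dots\sqcup V_\ell=[n]$, and let $G$ be a $K_{s,s}$-free graph on $V_1$. Suppose that a copy of $L$ in $K_n$ has at most one edge that is neither crossing nor in $G$. Then, for some $i\ge1$, the copy of $M_i$ in $L_i$ lies inside $V_1$.
\end{lemma}

\begin{proof}
No part contains a copy of $K_{s+1,s+1}$ from $L$, and no part other than $V_1$ contains two edges of $L$. Let $I_i$ be the set of those $j$ for which $V_j$ contains more than $s$ vertices of $L_i$. As $L$ is a join, the sets $I_0,\dots,I_m$ are pairwise disjoint. Since $\ell<(m+1)q$, some $I_i$ has at most $q-1$ elements.

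Consider any such $i$. Assign to each blob of $L_i$ a part that contains more than $s$ of its vertices. This gives a proper coloring of $Q$ with colors from $I_i$. Hence $|I_i|=q-1$, all $C_j$ are assigned the same part, and every vertex of $Q$ has a neighbor of each color in $I_i$ other than its own. It follows that each blob has at most $s$ vertices in any part other than the one assigned to it.

The part assigned to the $C_j$ contains at least $w-2\ell s\ge2$ edges of the matching between $C_{q-1}$ and $C_q$, so this part is $V_1$. If $i=0$, a different part would contain at least $w/2-\ell s\ge2$ edges of the other matching, which is impossible. Thus $i\ge1$ and $1\in I_i$.

By disjointness, this $i$ is unique. All the other sets have at least $q$ elements, so $I_0,\dots,I_m$ partition $[\ell]$. Consequently, every vertex of the blobs $C_1,\dots,C_q$ of $L_i$ has more than $s$ neighbors in each of $V_2,\dots,V_\ell$. All these vertices must therefore lie in $V_1$.
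\end{proof}

Each $M_i$ has at least two edges. So Lemma~\ref{LEM:forcing}, with $G$ empty, shows that $T_r(n,\ell)$ is $F_-$-free. Thus
\begin{align}\label{equ:trivial}
t_r(n,\ell)\le\ex(n,F_-)\le\ex(n,F).
\end{align}

\begin{lemma}\label{LEM:lower}
We have $\ar(n,F)\ge t_r(n,\ell)+(1+c-o(1))\,\sigma n^{r-2}g(\lceil n/\ell\rceil)$.
\end{lemma}

\begin{proof}
Take a balanced partition $V_1\sqcup\dots\sqcup V_\ell=[n]$ with $|V_1|=\lceil n/\ell\rceil$. Place on $V_1$ the colored graph $(G^+,\phi)$ from Proposition~\ref{PROP:family}~(b). Let $\mathcal S$ be the family of crossing $(r-2)$-sets disjoint from $V_1$, so that $|\mathcal S|=(\sigma+o(1))n^{r-2}$. Color $K_n^r$ as follows.
\begin{itemize}
\item Each crossing $r$-set has a color of its own.
\item For $e\in G^+$ and $S\in\mathcal S$, the set $e\cup S$ has color $(\phi(e),S)$.
\item All remaining sets have color $0$.
\end{itemize}
This uses the required number of colors.

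Suppose that there is a rainbow copy of $F$. At most one of its edges has color $0$, so the underlying copy of $L$ satisfies the hypothesis of Lemma~\ref{LEM:forcing} with $G=G^+$. Hence some $M_i$ lies in $V_1$ and has at most one edge outside $G^+$. By Proposition~\ref{PROP:family}~(b), two edges $e,e'\in M_i^*\cap G^+$ satisfy $\phi(e)=\phi(e')$. If $S_i\in\mathcal S$, then $e\cup S_i$ and $e'\cup S_i$ both have color $(\phi(e),S_i)$. Otherwise they both have color $0$. In either case we have a contradiction.
\end{proof}

The proof of the next lemma uses pairs of large codegree, as in~\cite{P13}.

\begin{lemma}\label{LEM:upper}
We have $\ex(n,F)\le t_r(n,\ell)+O(n^{r-\delta})$ and
\begin{align*}
\ex(n,F_-)\le t_r(n,\ell)+(1+o(1))\,\sigma n^{r-2}g(\lceil n/\ell\rceil).
\end{align*}
\end{lemma}

\begin{proof}
Let $\mathcal H$ be an extremal $r$-graph on $[n]$ for either problem, and put $f:=v(F)$. In both cases $\mathcal H$ is $F$-free.

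Apply~\ref{C1} to $L_0,\dots,L_m$ with disjoint sets of colors. This gives a proper $(\ell+1)$-coloring of $L$ in which each side of each $M_i^*$ is monochromatic. Therefore $F\subseteq H^r_{K_{\ell+1}}[f]$. By~\eqref{equ:trivial} and Theorem~\ref{THM:stability}, there is a balanced partition $V_1\sqcup\dots\sqcup V_\ell=[n]$ for which all but $o(n^r)$ crossing $r$-sets belong to $\mathcal H$.

For $r\ge3$, let $\Gamma$ be the graph of pairs that lie in more than $fn^{r-3}$ edges of $\mathcal H$. For $r=2$, let $\Gamma:=\mathcal H$. In the rest of the proof, neighbors are taken in $\Gamma$. Let $\mathcal H'$ consist of the edges of $\mathcal H$ that are cliques in $\Gamma$. Then $|\mathcal H\setminus\mathcal H'|=O(n^{r-1})$, and all but $o(n^2)$ crossing pairs belong to $\Gamma$. We use two embedding facts.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} If $U_j\subseteq V_j$ has size $\Omega(n)$ for each $j$, then there are $f$-sets $W_j\subseteq U_j$ such that every crossing $r$-set in $\bigcup_jW_j$ belongs to $\mathcal H'$. Indeed, a random choice fails with probability $o(1)$. All crossing pairs in $\bigcup_jW_j$ then belong to $\Gamma$.
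\item\label{E2} Suppose that $V(L)\cup\bigcup_iS_i$ is placed injectively in $[n]$ so that $e\cup S_i\in\mathcal H$ whenever $e\in M_i^*$, and all other edges of $L$ lie in $\Gamma$. Then the remaining vertices can be chosen greedily to give a copy of $F$ in $\mathcal H$. If the requirement is waived for one edge of $L$, we obtain a member of $F_-$.
\end{enumerate}

Put $\beta:=1/(2\ell f)$ and $\gamma:=\beta\ell^{1-r}/3$. Let $Z$ be the set of vertices with at least $\gamma n$ neighbors in every part.

\begin{claim}\label{CLAIM:Z}
We have $|Z|=O(1)$.
\end{claim}

\begin{proof}
Suppose that we can fix $z_0:=\lceil2f\gamma^{-\ell}\rceil$ vertices of $Z$. A random tuple in $V_1\times\dots\times V_\ell$ has on average at least $2f$ common neighbors among them. So it has at least $f$ such neighbors with probability at least $f/z_0$. Hence some $f$-set $W_0\subseteq Z$ has $\Omega(n)$ common neighbors in every part. Choose $W_1,\dots,W_\ell$ among these neighbors by~\ref{E1}.

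Place the $\ell+1$ color classes of $L$ in $W_0,\dots,W_\ell$, using $W_0$ for a color of $L_0$. Each nonempty $M_i^*$ then lies between two of $W_1,\dots,W_\ell$. Place $S_i$ on unused vertices, one in each of $r-2$ other sets among $W_1,\dots,W_\ell$. Now~\ref{E2} gives a copy of $F$, a contradiction.
\end{proof}

Let $D_j$ be the set of vertices outside $Z$ that are adjacent to all but at most $\beta n$ vertices of $[n]\setminus V_j$. These sets are pairwise disjoint, since a vertex in two of them would have at least $\gamma n$ neighbors in every part. Moreover, $|V_j\setminus D_j|=o(n)$ for every $j$. So $|D_j|=n/\ell+o(n)$, and the set $E:=[n]\setminus(Z\cup\bigcup_jD_j)$ has size $o(n)$. For an $(r-2)$-set $S$ disjoint from $D_j$, let
\begin{align*}
\Gamma_{j,S}:=\{e\in\Gamma[D_j]\colon e\cup S\in\mathcal H'\}.
\end{align*}

\begin{claim}\label{CLAIM:embed}
None of the following occurs.
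\begin{enumerate}[label=(\roman*)]
\item Two of the graphs $\Gamma[D_j]$ contain matchings of size $w$.
\item Some $\Gamma[D_j]$ contains a member $M_i$ of type (I) and a vertex-disjoint matching of size $w$.
\item $\mathcal H$ is $F_-$-free, and some $\Gamma_{j,S}$ contains a graph $M_i-e$ and a vertex-disjoint matching of size $w$.
\end{enumerate}
\end{claim}

\begin{proof}
Put $i:=0$ in case (i). In each case, the given subgraphs provide positions for the special vertices of $L_i$ so that its extra edges lie in $\Gamma$, with the possible exception of $e$ in case (iii). In case (iii), we also place $S_i$ on $S$ if $M_i^*\ne\emptyset$.

Color $L_i$ by~\ref{C2} and every other $L_{i'}$ by~\ref{C1}, with disjoint sets of colors. This uses $\ell$ colors, and we can name them so that a special vertex placed in $D_j$ has color $j$. For $y\in[\ell]$, let $U_y$ be the set of unused vertices of $V_y$ that are adjacent to all placed special vertices of color different from $y$. Then $|U_y|\ge|V_y|-f\beta n-f=\Omega(n)$.

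Choose $W_y\subseteq U_y$ by~\ref{E1}, and place the remaining vertices of color $y$ in $W_y$. Place the sets $S_{i'}$ with $i'\ne i$ as in Claim~\ref{CLAIM:Z}. The only edges between special vertices of $L_i$ are extra edges, so~\ref{E2} applies. It gives a copy of $F$ in cases (i) and (ii), and a member of $F_-$ in case (iii).
\end{proof}

A graph on at most $n$ vertices with more than $(N_2+2w)n$ edges has a matching of size $w$ avoiding any given $N_2$ vertices. So, after relabeling the parts, Claim~\ref{CLAIM:embed} and Proposition~\ref{PROP:family}~(a) give
\begin{align}\label{equ:inside}
|\Gamma[D_1]|=O(n^{2-\delta})\qquad\text{and}\qquad|\Gamma[D_j]|=O(n)\quad\text{for }j\ge2.
\end{align}
If $\mathcal H$ is $F_-$-free, they also give
\begin{align}\label{equ:link}
|\Gamma_{1,S}|\le g(|D_1|)\le(1+o(1))\,g(\lceil n/\ell\rceil)\qquad\text{for every }S.
\end{align}
The last step uses that, for $x\ge N_2$, the function $g(x)$ is nondecreasing and $g(x)/\binom x2$ is nonincreasing.

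\begin{claim}\label{CLAIM:E}
At most $t_r(n,\ell)-t_r(n-|E|,\ell)$ edges of $\mathcal H'$ meet $E$.
\end{claim}

\begin{proof}
Put $\tau:=\binom{\ell-1}{r-1}\ell^{1-r}$. Since $|E|=o(n)$, the stated bound equals $(\tau+o(1))|E|n^{r-1}$.

Let $v\in E$. For some $j$, it has fewer than $\gamma n$ neighbors in $V_j$. As $v\notin D_j$, some other part contains at least $\beta n/\ell$ non-neighbors of $v$. Every edge of $\mathcal H'$ through $v$ consists of $v$ and an $(r-1)$-clique in its neighborhood. By~\eqref{equ:inside}, only $o(n^2)$ edges of $\Gamma$ are not crossing, so only $o(n^{r-1})$ of these cliques are not crossing. At most $\gamma n^{r-1}$ of them meet $V_j$.

There are $(\tau+o(1))n^{r-1}$ crossing $(r-1)$-sets that avoid $V_j$. At least $(\beta\ell^{1-r}-o(1))n^{r-1}$ of them contain a non-neighbor of $v$. Thus $v$ has degree at most $(\tau-2\gamma+o(1))n^{r-1}$ in $\mathcal H'$, and the claim follows.
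\end{proof}

We can now count the edges of $\mathcal H'$. At most $t_r(n-|E|,\ell)$ of them lie in $\bigcup_jD_j$ and have at most one vertex in each $D_j$. Together with the edges meeting $E$, these contribute at most $t_r(n,\ell)$.

By Claim~\ref{CLAIM:Z} and~\eqref{equ:inside}, only $O(n^{r-1})$ edges meet $Z$ or have two vertices in some $D_j$ with $j\ge2$. An edge with three vertices in $D_1$ contains a triangle of $\Gamma[D_1]$. A graph with $x$ edges has $O(x^{3/2})$ triangles, so there are $O(n^{r-3\delta/2})$ such edges.

Every remaining edge has the form $e\cup S$, where $e\in\Gamma_{1,S}$ and $S$ has one vertex in each of $r-2$ of the sets $D_2,\dots,D_\ell$. There are $(\sigma+o(1))n^{r-2}$ choices of $S$. Therefore
\begin{align*}
|\mathcal H|\le t_r(n,\ell)+(\sigma+o(1))n^{r-2}\max_S|\Gamma_{1,S}|+o(n^{r-\delta}).
\end{align*}
The two bounds follow from~\eqref{equ:inside} and~\eqref{equ:link}, since $g(n)=\Theta(n^{2-\delta})$.
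\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:main}]
Lemmas~\ref{LEM:lower} and~\ref{LEM:upper} give
\begin{align*}
\ar(n,F)-\ex(n,F_-)\ge(c-o(1))\,\sigma n^{r-2}g(\lceil n/\ell\rceil)=\Omega(n^{r-\delta}).
\end{align*}
Choosing one edge of each color shows that $\ar(n,F)\le\ex(n,F)+1$. So Lemma~\ref{LEM:upper} and~\eqref{equ:trivial} show that the gap is also $O(n^{r-\delta})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:saving}]
Now let $F$ be any $r$-graph with at least two edges, and put $v:=v(F)$. Take a coloring of $K_n^r$ with $\ar(n,F)-1$ colors and no rainbow $F$. Let $\mathcal H$ contain one edge of each color.

As observed in~\cite{ESS75}, $\mathcal H$ is $(F-e)[2]$-free for every $e\in F$. Indeed, this blowup contains two edge-disjoint copies of $F-e$ with the same missing edge, and the color of that edge occurs in at most one of them.

Let $\mathcal P$ be the finite family of $r$-graphs on at most $v$ vertices that receive a homomorphism from a member of $F_-$. Then $\mathcal H$ is $P[2v]$-free for every $P\in\mathcal P$. For an $r$-graph $P$, let $d(P)$ be the probability that a random map $V(P)\to[n]$ is a homomorphism to $\mathcal H$. By Jensen's inequality, replacing one vertex of $P$ by $2v$ copies gives an $r$-graph $P'$ with $d(P')\ge d(P)^{2v}$. For $P\in\mathcal P$, no homomorphism from $P[2v]$ to $\mathcal H$ is injective, so $d(P[2v])=O(1/n)$. Hence $d(P)=O(n^{-\eta})$, where $\eta:=(2v)^{-v}$.

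Put $\delta_F:=\eta/(v+1)$ and $u:=\lfloor n^{\delta_F}\rfloor$. Choose a random map $[u]\to[n]$, and let $\mathcal G$ consist of the $r$-subsets of $[u]$ that are mapped to edges of $\mathcal H$. The probability that $\mathcal G$ contains a member of $\mathcal P$ is $O(u^vn^{-\eta})=O(1/u)$. Also, $\mathbb E|\mathcal G|=(u/n)^r|\mathcal H|-O(u^{r-1})$. So some $\mathcal P$-free outcome has at least $(u/n)^r|\mathcal H|-O(u^{r-1})$ edges.

For this outcome, the blowup $\mathcal G[\lfloor n/u\rfloor]$, padded with isolated vertices, is $F_-$-free. Thus
\begin{align*}
\ex(n,F_-)\ge|\mathcal H|-O(n^r/u)-O(un^{r-1})=\ar(n,F)-O(n^{r-\delta_F}). &\qedhere
\end{align*}
\end{proof}

\section{Concluding remarks}\label{SEC:remarks}

$\bullet$ For the $r$-graph in Theorem~\ref{THM:main}, Lemmas~\ref{LEM:lower} and~\ref{LEM:upper} give, for large $n$,
\begin{align*}
\ar(n,F)-t_r(n,\ell)\ge(1+c/2)\big(\ex(n,F_-)-t_r(n,\ell)\big).
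\end{align*}
So the agreement between the two functions in~\eqref{equ:ESS} can end with the leading term.

\medskip

\noindent$\bullet$ For $r=2$, our graphs have large chromatic number, because a join is used to merge the family $\mathcal M$ into one graph. We do not know whether this can be avoided.

\begin{problem}
Is there, for every $\delta>0$, a bipartite graph whose gap is $\Omega(n^{2-\delta})$?
\end{problem}

\end{document}
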